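# A Lindeberg–Feller theorem for convex empirical risk minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when regularized empirical risk minimization, in dimension proportional to the sample size, is described by Gaussian mean-field theory. Under a uniform integrability assumption, the necessary and sufficient condition is that a fresh feature vector be nearly orthogonal to all training vectors. The estimator can then be coupled, with vanishing error, to an explicit penalized least-squares estimator in a Gaussian sequence model. This identifies the point at which its risk concentrates. The result holds for every convex Lipschitz loss, every strongly convex penalty and arbitrary labels. A bounded moment of any order $p>2$ for the one-dimensional marginals suffices. Under that moment condition we also treat least squares.

## 1. Introduction

Let $Z,Z_1,\dots,Z_n$ be i.i.d. with law $P$. Let $x=x(Z)$ and $x_i=x(Z_i)$ be feature vectors in $\mathbb R^d$; any labels are part of $Z$. For convex losses $\ell_z$ and a convex penalty $h$, put
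$$
\hat V=\min_\theta\Big\{\frac1n\sum_{i=1}^n\ell_{Z_i}(\langle x_i,\theta\rangle)+h(\theta)\Big\},
$$
and let $\hat\theta$ be the minimizer.

Chatterjee [7] showed that the error of constrained least squares in the Gaussian sequence model concentrates at a single point. Van de Geer and Wainwright [16] sought the same conclusion for general empirical risk minimizers. Their theorem needs a second-order margin condition, which they verify when the empirical process is linear in the parameter. They also note that the point of concentration is in general not explicit. We ask where the risk concentrates, and for which data distributions $\hat\theta$ behaves like an estimator in the Gaussian sequence model.

**Previous results.** When $d\asymp n$, answers are known under structural assumptions on the data.

- Exact formulas hold for Gaussian features [3, 13, 15], and for features with independent coordinates, possibly randomly rescaled [9, 11].
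- Hu and Lu [12] treat random features. Montanari and Saeed [14] treat sub-Gaussian features whose relevant projections are assumed asymptotically normal.
- Replacing the features by Gaussians can give the wrong answer. Wen et al. [17] prove a corrected equivalence for random features in the quadratic scaling regime. Yaakoubi et al. [18] heuristically derive a non-Gaussian formula for concentrated features.
- The strongest general result I know is that of Zhang, Louart, Tiomoko and Liao [20]. They assume a dimension-free Poincaré inequality for the joint law of features and labels, and a Lipschitz $C^4$ loss. They identify the mean of $\hat\theta$, its prediction variance and its risk, for strongly convex penalties and, under anti-concentration, for the Lasso.

**What is new.** We replace these structural assumptions by a condition that is necessary and sufficient. At this generality quadratic forms in $x$ need not concentrate, so the formula has matrix order parameters: each observation has its own variance and leverage. We approximate the whole law of $\hat\theta$ in Wasserstein distance. Nonsmooth losses, convex constraints and the squared loss are all allowed.

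## 2. Results

All objects may depend on $n$, and limits are taken as $n\to\infty$. Write $\|Y\|_2=(E\|Y\|^2)^{1/2}$, and let $W_1,W_2$ denote Wasserstein distances between laws. Our standing assumption is:

**(A)** $d\le\gamma n$ for a constant $\gamma$; $\ \Sigma:=Exx^T\preceq I$; and the variables $\|x\|^2/n$ are uniformly integrable.

The Lindeberg-type condition is:

**(L)** $\ \max_{i\le n}|\langle x,x_i\rangle|/n\to0$ in probability.

If $d\le\gamma n$ and $\Sigma\preceq I$, both conditions follow from:

**(M)** $\ E|\langle x,v\rangle|^p\le C_0\|v\|^p$ for all $v$, with constants $p>2$ and $C_0$.

Indeed, (M) gives $E\|x\|^p\le C_0d^{p/2}$ and $nP(|\langle x,x_1\rangle|>tn)=O(n^{1-p/2})$. Condition (M) holds for isotropic log-concave vectors. By hypercontractivity, it holds for any orthonormal family of bounded-degree polynomials in Gaussian or Rademacher variables. It is also preserved by arbitrary mixtures.

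A loss is *admissible* if it is jointly measurable and each $\ell_z$ is convex and 1-Lipschitz, with $\ell_z(0)=0$. A penalty $h:\mathbb R^d\to(-\infty,\infty]$ is *admissible* if it is proper, lower semicontinuous and $\lambda$-strongly convex for a constant $\lambda>0$, and $\|\arg\min h\|=O(1)$.

**The mean-field problem.** Let $g\sim\mathcal N(0,I_d)$, $N\sim\mathcal N(0,1)$ and $Z$ be independent. For a square-integrable vector $\vartheta=\vartheta(g)$, let $m_\vartheta(z)$ and $\sigma_\vartheta(z)$ be the mean and standard deviation of $\langle x(z),\vartheta\rangle$.

Let $\ell_z^*$ be the convex conjugate of $\ell_z$. Let $\mathcal U$ be the set of bounded measurable functions $u=u(Z,N)$ that are nondecreasing in $N$ and satisfy $E\ell_Z^*(u)<\infty$. Put $B_u=E[u^2xx^T]$ and
$$
\mathcal L(\vartheta,u)=Eh(\vartheta)-\frac{E\langle B_u^{1/2}g,\vartheta\rangle}{\sqrt n}+E\big[u\,(m_\vartheta(Z)+\sigma_\vartheta(Z)N)-\ell_Z^*(u)\big],
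$$
$$
\mathcal D(u)=\inf_\vartheta\mathcal L(\vartheta,u),\qquad V^*=\sup_{u\in\mathcal U}\mathcal D(u).
$$
The infimum has a unique minimizer $\vartheta_u$ (Lemma 1). We call $\vartheta_u$ a *mean-field estimator* if $\mathcal D(u)\ge V^*-o(1)$. The training sample does not enter these definitions. The associated fixed-point equations appear in Section 5.

**Theorem 1.** *Under (A), the following are equivalent.*

*(i) Condition (L) holds.*

*(ii) $E|\hat V-V^*|\to0$ for every admissible loss and penalty.*

*(iii) $W_2(\hat\theta,\vartheta)\to0$ for every admissible loss and penalty and every mean-field estimator $\vartheta$.*

**Theorem 2 (the point of concentration).** *Assume (A) and (L). Let $\ell,h$ be admissible and let $\vartheta$ be a mean-field estimator. For any measurable family of 1-Lipschitz test losses $\psi_z$ with $\psi_z(0)=0$,*
$$
E_Z\,\psi_Z(\langle x,\hat\theta\rangle)=E\,\psi_Z\big(m_\vartheta(Z)+\sigma_\vartheta(Z)N\big)+o_P(1),\qquad h(\hat\theta)=Eh(\vartheta)+o_P(1).
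$$

Taking $\psi=\ell$ identifies the limit of the penalized excess risk studied in [16].

The matrix $B_u$ reduces to a multiple of $\Sigma$ under the standard condition for the Marchenko–Pastur law [1, 19]:

**(QF)** $\ \sup_{\|M\|_{op}\le1}E|x^TMx-\operatorname{tr}\Sigma M|=o(n)$.

**Theorem 3.** *If $d\le\gamma n$, $\Sigma\preceq I$ and (QF) holds, then (A) and (L) hold. Moreover, (ii), (iii) and Theorem 2 remain true with $B_u$ replaced by $E[u^2]\Sigma$ and $\sigma_\vartheta(z)$ replaced by the constant $\bar\sigma_\vartheta=(E\sigma_\vartheta(Z)^2)^{1/2}$.*

This is a variational form of the scalar formula of [18, 20]. A Poincaré inequality implies (QF), with $O(\sqrt n)$ in place of $o(n)$.

**Theorem 4 (least squares).** *Let $\ell_Z(t)=\frac12(y-t)^2$ and $\mathcal R(\theta)=E(y-\langle x,\theta\rangle)^2$. Assume (A), (M) and $E|y|^p\le C_0$, and let $h$ be admissible. For every mean-field estimator $\vartheta$,*
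$$
E|\hat V-V^*|\to0,\qquad W_2(\hat\theta,\vartheta)\to0,\qquad \mathcal R(\hat\theta)=E\mathcal R(\vartheta)+o_P(1).
$$
*If (QF) also holds, $V^*$ and $\vartheta$ may be replaced by the minimum and minimizer of*
$$
\mathcal J(\vartheta)=Eh(\vartheta)+\tfrac12\Big(\sqrt{E\mathcal R(\vartheta)}-n^{-1/2}E\langle\Sigma^{1/2}g,\vartheta\rangle\Big)_+^2 .
$$
*In that case the law of $\hat\theta$ depends asymptotically only on the second moments of $(x,y)$.*

**Corollary 5.** *If $Ex=0$, $\Sigma\preceq I$, $1\le d\le\gamma n$ and (M) holds, then*
$$W_2^2\Big(n^{-1/2}\sum_i x_i,\ \mathcal N(0,\Sigma)\Big)=o(d).$$

In the isotropic case, the sharp fourth-moment bound [10] gives this only for $d=o(n)$, while [8] assumes a Poincaré inequality.

**Scope.** The results are asymptotic, and no rate is claimed.

Statement (ii) extends to any closed convex penalty with uniformly bounded domain, since adding $\lambda\|\theta\|^2/2$ changes both values by $O(\lambda)$. The statements about $\hat\theta$ do use strong convexity, so they do not contain the pure Lasso case of [20].

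Some restriction on $d$ is needed. If $x$ is uniform on $\{\pm\sqrt n\,e_j:j\le n^2\}$, then (L) holds, but the sample mean is $n$-sparse and far from Gaussian.

**Method.** The main step is Lemma 5. It shows that, after a small Gaussian perturbation, the optimal value responds quadratically and deterministically to a new observation, apart from its linear term. We then interpolate between the data and the Gaussian model, and close the argument with a Gronwall inequality in $W_2$. The interpolation is in the spirit of the cavity method and of [2]; its scalar version is used in [20].

## 3. Preliminaries

We use the Gaussian Poincaré and Efron–Stein inequalities, and three further standard facts.

- **(F1)** $\|E[Yg^T]\|_F\le\|Y\|_2$, by Bessel's inequality.
- **(F2)** For $B,B'\succeq0$, $\|B^{1/2}-B'^{1/2}\|_F^2$ is at most the nuclear norm of $B-B'$ (Powers–Størmer). If $B,B'\succeq cI$, then $\|B^{1/2}-B'^{1/2}\|_F\le\|B-B'\|_F/(2\sqrt c)$.
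- **(F3)** If $\theta$ minimizes $F$, $G$ is differentiable and $F+G$ is $c$-strongly convex, then the minimizer of $F+G$ is within $\|\nabla G(\theta)\|/c$ of $\theta$.

Write $\|v\|_A^2=v^TAv$.

**Lemma 1.** *Let $u\in\mathcal U$ and let $h$ be admissible.*

*(a) $\mathcal L(\cdot,u)$ is $\lambda$-strongly convex. Its minimizer $\vartheta_u$ is an $L^2$-limit of Gaussian sequence estimators*
$$
g\mapsto\arg\min_\theta\big\{h(\theta)+\tfrac12\|\theta-c\|_A^2+\langle E[ux]-n^{-1/2}B_u^{1/2}g,\theta\rangle\big\},\qquad A\succeq0. \tag{1}
$$
*In particular, it is Lipschitz in $g$ with constant $\|B_u\|_{op}^{1/2}/(\lambda\sqrt n)$.*

*(b) The bound $\mathcal D(u)\le\mathcal L(\vartheta,u)$ remains valid if $B_u^{1/2}g$ is replaced by any $\xi\sim\mathcal N(0,B_u)$ and $\vartheta$ is any square-integrable vector on the same probability space.*

*Proof.* The coefficient of the seminorm $\sigma_\vartheta(z)$ is $\alpha(z)=E_N[uN]\ge0$. This gives strong convexity, and hence a unique minimizer. It also gives (b), because conditioning $\vartheta$ on $\xi$ does not increase $\mathcal L$.

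For $\eta>0$, put $s=\sigma_{\vartheta_u}+\eta$, $c=E\vartheta_u$ and $A=E[\alpha xx^T/s]$. For every $\vartheta$,
$$E[\alpha\sigma_\vartheta]\le\tfrac12E\|\vartheta-c\|_A^2+\tfrac12E[\alpha s],$$
with slack at most $\eta E\alpha/2$ at $\vartheta_u$. So (1) minimizes $\mathcal L(\cdot,u)$ up to $\eta E\alpha/2$. By strong convexity it converges to $\vartheta_u$ as $\eta\to0$. ∎

The next lemma is a form of the Zolotarev–Wasserstein inequality of Bołbotowski and Bouchitté [4]. We need the additional gradient bound.

**Lemma 2.** *For square-integrable $X,X'$ with $W=W_2(X,X')$, there is a deterministic function $G$ with 1-Lipschitz gradient such that*
$$EG(X')-EG(X)\ge W^2/4,\qquad \|\nabla G(X)\|_2\le W,\qquad \|\nabla G(X')\|_2\le W.$$

*Proof.* Under an optimal coupling, $X'\in\partial\varphi(X)$ for a closed convex function $\varphi$. Put $\psi(v)=\min_w\{\varphi(w)+\|v-w\|^2/2\}$. Then $\nabla\psi(X+X')=X'$, and $2\nabla\psi-\mathrm{id}$ is 1-Lipschitz.

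Hence $G(v)=\frac12\psi(2v)-\frac12\|v\|^2$ has a 1-Lipschitz gradient. At the midpoint of $X$ and $X'$, this gradient equals $e=(X'-X)/2$. It therefore has norm at most $2\|e\|$ at both endpoints, and
$$G(X')-G(X)\ge\int_{-1}^1(1-|s|)\|e\|^2\,ds=\|e\|^2.\qquad∎$$

## 4. Reduction to a regular problem

Sections 4–7 prove (i)⇒(ii). In this section $C$ depends only on $\lambda$ and $\gamma$.

Translate $\theta$ by $\arg\min h$, absorbing the shift into the loss. This changes neither $\hat V$ nor $V^*$. Restoring $\ell_z(0)=0$ subtracts from $\hat V$ an average with variance $O(1/n)$, and subtracts its mean from $V^*$. So we may assume $h\ge h(0)=0$.

With right derivatives, $\lambda\|\hat\theta\|\le\|n^{-1}\sum_i\ell_{Z_i}'(0)x_i\|$, so $\|\hat\theta\|_2\le C$. Every $u\in\mathcal U$ satisfies $|u|\le1$. Write
$$\mathcal L(\vartheta,u)=Eh(\vartheta)+\mathcal I_u(\vartheta)-E\ell^*_Z(u).\tag{2}$$
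The functional $\mathcal I_u$ vanishes at $0$. It is $(1+\sqrt\gamma)$-Lipschitz in $L^2$, because
$$
(m_\vartheta-m_{\vartheta'})^2+(\sigma_\vartheta-\sigma_{\vartheta'})^2\le E_g\langle x,\vartheta-\vartheta'\rangle^2. \tag{3}
$$
Hence $\|\vartheta_u\|_2\le C$. Both norm bounds persist under the following three modifications, where $R\ge1$ and $0<\varepsilon\le1$.

**Truncation.** Replace $x$ by $\tilde x=x1\{\|x\|\le R\sqrt n\}$, and put $\rho^2=E\|x-\tilde x\|^2/n$. Then $P(x\ne\tilde x)\le\rho^2$. Symmetrization and contraction give
$$\Big\|\sup_{\|v\|\le1}\frac1n\sum_i|\langle x_i-\tilde x_i,v\rangle|\Big\|_2\le\rho+4\rho.$$
So $\hat V$ changes by at most $C\rho$ in $L^1$. By (F2), $\mathcal I_u(\vartheta)$ changes by at most $2\rho\|\vartheta\|_2$. So $V^*$ also changes by at most $C\rho$.

After truncation, deleting observation $i$ changes $\hat V$ by at most $n^{-1}(|\langle x_i,\hat\theta^{(i)}\rangle|+R^2/\lambda)$, where $\hat\theta^{(i)}$ is the leave-one-out minimizer. By Efron–Stein, $\operatorname{Var}\hat V\to0$. It therefore suffices to compare expectations.

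**Smoothing.** Replace $\ell_z(t)$ by $E\ell_z(t+\varepsilon N)$. Both $\ell_z$ and $\ell_z^*$ change by at most $\varepsilon$. The new loss is smooth, with $0\le\ell_z''\le1/\varepsilon$.

**Noise.** Subtract $\varepsilon\langle g,\theta\rangle/\sqrt n$ from the empirical objective, with $g$ independent of the data. Replace $B_u$ by $B_u+\varepsilon^2I$ in $\mathcal L$. Both $E\hat V$ and $V^*$ change by at most $C\varepsilon$.

By (A), $\sup_n\rho\to0$ as $R\to\infty$. So it remains to prove $E\hat V-V^*\to0$ for fixed $R$ and $\varepsilon$.

**Conventions for Sections 5–7.** Replace $x$ by $x/\sqrt n$, $\theta$ by $\sqrt n\theta$ and $h$ by $nh(\cdot/\sqrt n)$, and multiply all values by $n$. With $\mu=nP$, we have
$$\|x\|\le R,\qquad\int xx^Td\mu\preceq I,\qquad B_u=\int E_N[u^2]\,xx^Td\mu,$$
$$\mathcal L(\vartheta,u)=E\big[h(\vartheta)-\langle(B_u+\varepsilon^2I)^{1/2}g,\vartheta\rangle\big]+\int E_N\big[u(m_\vartheta+\sigma_\vartheta N)-\ell_z^*(u)\big]d\mu .$$
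The goal is now $E\hat V=V^*+o(n)$.

Condition (L) will be used only through
$$\delta:=n^{-1}+nE|\langle x,x_1\rangle|^3\to0.\tag{4}$$
To prove (4), note that (L) gives $nP(|\langle x,x_1\rangle|>t\mid x)\to0$ in probability for each $t>0$. Also $nE[\langle x,x_1\rangle^2\mid x]\le R^2$. Thus $nE[|\langle x,x_1\rangle|^3\mid x]$ is at most $R^4$, and also at most $tR^2+o_P(1)$. Bounded convergence gives (4).

From now on, $C$ depends only on $\lambda,\gamma,R,\varepsilon$. Every $o(1)$ is bounded by a quantity that depends only on these constants and $\delta$, and tends to zero with $\delta$.

## 5. The mean-field equations

For $\kappa\ge0$, define the Moreau envelope
$$e_z(t;\kappa)=\max_{|u|\le1}\{ut-\ell_z^*(u)-\kappa u^2/2\}.$$
Its maximizer $u_z(t;\kappa)$ solves $u=\ell_z'(t-\kappa u)$. It is smooth and $C$-Lipschitz in $(t,\kappa)$, and
$$\partial_te_z=u_z,\qquad \partial_\kappa e_z=-u_z^2/2,\qquad 0\le\partial_tu_z\le1/\varepsilon.$$

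Take $(b,A,B)$ with $\|b\|\le\sqrt n$, $0\preceq A\preceq I/\varepsilon$ and $0\preceq B\preceq I$. Put $\xi=(B+\varepsilon^2I)^{1/2}g$. Let $\theta_*$ be the minimizer in $L^2$ of
$$E\big[h(\vartheta)+\langle b-\xi,\vartheta\rangle+\tfrac12\|\vartheta-E\vartheta\|_A^2\big].$$
Since $E\|\vartheta-E\vartheta\|_A^2=\min_cE\|\vartheta-c\|_A^2$, almost surely
$$
\theta_*=\arg\min_\theta\{h(\theta)+q(\theta)-\langle\xi,\theta\rangle\},\qquad q(\theta):=\langle b,\theta\rangle+\tfrac12\|\theta-E\theta_*\|_A^2. \tag{5}
$$
The mean Jacobian of $\xi\mapsto\theta_*$ is $Q_*=E[\theta_*\xi^T](B+\varepsilon^2I)^{-1}$, and $0\preceq Q_*\preceq I/\lambda$. Put
$$m=m_{\theta_*},\quad\sigma=\sigma_{\theta_*},\quad T=m+\sigma N,\quad\kappa_*=x^TQ_*x,\quad u_*=u_z(T;\kappa_*),$$
$$\bar u=E_Nu_*,\qquad a=E_N\partial_tu_z(T;\kappa_*),\qquad w=E_Nu_*^2 .$$
The mean-field equations are
$$
b=\int\bar u\,x\,d\mu,\qquad A=\int a\,xx^Td\mu,\qquad B=\int w\,xx^Td\mu. \tag{6}
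$$
Their right-hand sides map the compact convex parameter set into itself. The map is continuous, by (F3) in $L^2$ and dominated convergence. By Brouwer's theorem (6) has a solution, which we now fix.

**Lemma 3.** $V^*=\mathcal L(\theta_*,u_*)$.

*Proof.* We have $u_*\in\mathcal U$ and $B_{u_*}=B$. Gaussian integration by parts gives $E_N[u_*N]=a\sigma$. Since $\sigma\sigma_\vartheta\ge\operatorname{Cov}_g(\langle x,\theta_*\rangle,\langle x,\vartheta\rangle)$,
$$\mathcal L(\vartheta,u_*)\ge E\big[h(\vartheta)+\langle\nabla q(\theta_*)-\xi,\vartheta\rangle\big]-\int E_N\ell_z^*(u_*)\,d\mu,$$
with equality at $\theta_*$. By (5), $\theta_*$ minimizes the right side. Thus $\mathcal D(u_*)=\mathcal L(\theta_*,u_*)$.

Given $u\in\mathcal U$, take $\xi_u\sim\mathcal N(0,B_u+\varepsilon^2I)$ jointly Gaussian with $\xi$, with cross-covariance $\int E_N[uu_*]xx^Td\mu+\varepsilon^2I$. Lemma 1(b) and Gaussian integration by parts give
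$$\mathcal D(u)\le Eh(\theta_*)-\varepsilon^2\operatorname{tr}Q_*+\int E_N\big[u(T-\kappa_*u_*)-\ell_z^*(u)\big]d\mu .$$
The integrand is maximized at $u=\ell_z'(T-\kappa_*u_*)=u_*$. There the right side equals $\mathcal L(\theta_*,u_*)$. ∎

## 6. Two consequences of near-orthogonality

Define $S:\mathbb R^{d\times d}\to L^2(\mu)$ by $SM=x^TMx$. Then $\|SM\|_\mu\le R\|M\|_F$, and
$$\operatorname{tr}\big((S^*S)^2\big)=\iint\langle x,x'\rangle^4\,d\mu\,d\mu\le R^2n\delta.$$
Let $\Pi$ project onto the eigenspaces of $S^*S$ with eigenvalues above $\delta^{1/4}$. Then
$$
r:=\operatorname{rank}\Pi\le R^2n\sqrt\delta,\qquad\|SM\|_\mu^2\le R^2\|\Pi M\|_F^2+\delta^{1/4}\|M\|_F^2. \tag{7}
$$
So the quadratic forms $x^TMx$ essentially see only $o(n)$ coordinates of $M$. This replaces concentration of quadratic forms. Below, $g'$ is an independent copy of $g$.

**Lemma 4.** *If $Y:\mathbb R^d\to\mathbb R^d$ is $C$-Lipschitz, then*
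$$E_Z\,W_1\big(\mathrm{Law}_g\langle x,Y(g)\rangle,\ \mathcal N(m_Y(Z),\sigma_Y(Z)^2)\big)=o(1).$$

*Proof.* We use the second-order Poincaré method of [6]. Replacing $Y(v)$ by $EY(v+\eta g')$ moves it by at most $C\eta\sqrt n$, and so changes the left side by at most $C\eta$. It suffices to treat the smoothed map for fixed $\eta$.

Its Jacobian is $J(v)=\eta^{-1}E[Y(v+\eta g')g'^T]$. It satisfies $\|J\|_{op}\le C$, and by (F1) it is $C/\eta$-Lipschitz in Frobenius norm. Hence
$$M=\int_0^1J(g)\,J\big(sg+\sqrt{1-s^2}\,g'\big)^Tds$$
is $C_\eta$-Lipschitz in $(g,g')$, and $\|M\|_F^2\le Cn$. The Poincaré inequality gives $E\|\Pi(M-EM)\|_F^2\le C_\eta r$. By (7), $E_Z\operatorname{Var}_{g,g'}(x^TMx)\le C_\eta\, o(1)$.

Fix $x$, and let $f$ be the centered projection of the smoothed map on $x$, with variance $s^2$. The Gaussian covariance identity gives $E[f\phi(f)]=E[\phi'(f)\,x^TMx]$. In particular $E[x^TMx]=s^2$. Stein's method bounds the $W_1$ distance from $f$ to $\mathcal N(0,s^2)$ by $E|x^TMx-s^2|/s$. The distance is also at most $2s$. Its square is therefore at most $2E|x^TMx-s^2|$, and averaging over $Z$ finishes the proof. ∎

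A *system* consists of an integer $0\le j\le n$, a deterministic closed proper $\lambda/2$-strongly convex function $f$, and a matrix $\mathcal B$ with $\frac{\varepsilon^2}2I\preceq\mathcal B\preceq3I$. For a system, define
$$\Phi(v)=\max_\theta\Big\{\langle v,\theta\rangle-f(\theta)-\sum_{i\le j}\ell_{Z_i}(\langle x_i,\theta\rangle)\Big\},\qquad\xi=\mathcal B^{1/2}g .$$
The function $\Phi$ is convex with $C$-Lipschitz gradient. The *value* of the system is $-E\Phi(\xi)$. Its minimizer, mean Jacobian and leverage are
$$\theta=\nabla\Phi(\xi),\qquad Q=E\nabla^2\Phi(\xi)=E[\theta g^T]\mathcal B^{-1/2},\qquad\kappa=SQ .$$
The expectations include the data, so $\kappa$ is a deterministic function of $z$, with $0\le\kappa\le C$. For two systems, (F1) and (F2) give
$$
\|Q-Q'\|_F+\|\kappa-\kappa'\|_\mu\le C\big(\|\theta-\theta'\|_2+\|\mathcal B-\mathcal B'\|_F\big). \tag{8}
$$

**Lemma 5 (cavity lemma).** *Adding a fresh observation $Z$ changes the value of any system by $E\,e_Z(\langle x,\theta\rangle;\kappa(Z))+o(1)$.*

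*Proof.* By Fenchel duality, adding $Z$ replaces $\Phi(v)$ by
$$\min_{|u|\le1}\{\Phi(v-ux)+\ell_Z^*(u)\}.\tag{9}$$
It therefore suffices to prove
$$E\sup_{|u|\le1}\big|\Phi(\xi-ux)-\Phi(\xi)+u\langle x,\nabla\Phi(\xi)\rangle-\tfrac12u^2x^TQx\big|=o(1).\tag{10}$$
The expression is $C$-Lipschitz in $u$, so by a finite net we may fix $u$. For $0<\eta\le1$, put $\Phi_\eta(v)=E_{g'}\Phi(v+\eta g')$.

*Step 1: replacing $\Phi$ by $\Phi_\eta$ in the first three terms costs $C\eta$.* The difference $F=\Phi-\Phi_\eta$ satisfies $\|\nabla F\|\le C\eta\sqrt n$ everywhere. For fixed $x$ and $|s|\le1$, the density of $\xi-sx$ with respect to the law of $\xi$ has second moment $\exp(s^2x^T\mathcal B^{-1}x)\le C$. By Cauchy–Schwarz and the independence of $x$ from $(F,\xi)$,
$$E|\langle x,\nabla F(\xi-sx)\rangle|\le C\big(E\langle x,\nabla F(\xi)\rangle^2\big)^{1/2}\le C\eta .$$
Integrating in $s$ proves the claim.

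*Step 2: $\Phi_\eta$ is nearly quadratic along $x$.* We use a Hermite expansion, as Bonis [5] does for the central limit theorem. Fix the data and $\xi$, and put $\Psi(g')=\Phi(\xi+\eta g')$. Let the subscript $\ge3$ denote projection onto Hermite degrees at least three. Then
$$\|\Psi_{\ge3}\|_2^2\le E\|\nabla^2\Psi\|_F^2\le Cn.$$

With $\mathcal E_v=\exp(\langle v,g'\rangle-\|v\|^2/2)$, we have $\Phi_\eta(\xi+\eta v)=E[\Psi\mathcal E_v]$. The degree-$k$ component of $\mathcal E_v$ is homogeneous of degree $k$ in $v$. Its inner product with the corresponding component of $\mathcal E_{v'}$ is $\langle v,v'\rangle^k/k!$.

The second-order Taylor remainder of $\Phi_\eta(\xi-ux)$ is therefore $\Delta(z)=E[\Psi_{\ge3}(\mathcal E_{-ux/\eta})_{\ge3}]$. Multiply by the sign of $\Delta$, integrate, and apply Cauchy–Schwarz in $g'$:
$$\int|\Delta|\,d\mu\le\|\Psi_{\ge3}\|_2\Big(\iint\sum_{k\ge3}\frac{|\langle x,x'\rangle|^k}{\eta^{2k}k!}\,d\mu\,d\mu\Big)^{1/2}\le C_\eta\sqrt n\,\sqrt{n\delta}.$$
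Thus $E_Z|\Delta|\le C_\eta\sqrt\delta$.

*Step 3: the Hessian is effectively deterministic.* Let $H=\nabla^2\Phi_\eta(\xi)$. Since $EH=E[\nabla\Phi_\eta(\xi)g^T]\mathcal B^{-1/2}$, (F1) gives $\|EH-Q\|_F\le C\eta\sqrt n$. Hence $E_Z|x^T(EH-Q)x|\le C\eta$. Also $\|H\|_F^2\le Cn$. By (7), it remains to prove
$$E\|\Pi(H-EH)\|_F^2\le C\eta^{-2}(\sqrt{nr}+r).\tag{11}$$

Assume $r\ge1$. For matrices $K$ in the range of $\Pi$, put
$$U(K)=E_{g'}\big[\Phi(\xi+\eta g'+Kg')-\Phi(\xi+\eta g')\big].$$
Then $\nabla U(0)=\eta\Pi H$, and $\nabla U$ is $C$-Lipschitz by (F1).

We next bound the variance of $U(K)$. As a function of $g$, it is $C\|K\|_F$-Lipschitz. Let $\Phi^i$ and $U^i$ be defined without observation $i$. By (9), for all $v$,
$$0\le\Phi(v)-\Phi^i(v)+\ell_{Z_i}(\langle x_i,\nabla\Phi^i(v)\rangle)\le C.$$
The loss is 1-Lipschitz and $x_i$ is independent of $\Phi^i$, so $E(U(K)-U^i(K))^2\le C(1+\|K\|_F^2/n)$. The Efron–Stein and Poincaré inequalities now give
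$$\operatorname{Var}U(K)\le C(n+\|K\|_F^2).$$

Let $\bar U=U-EU$, and let $\zeta$ be a standard Gaussian in the range of $\Pi$. For $s>0$, we have $E_\zeta\nabla\bar U(s\zeta)=s^{-1}E_\zeta[\bar U(s\zeta)\zeta]$. Bessel's inequality and the Lipschitz bound on $\nabla\bar U$ give
$$E\|\nabla\bar U(0)\|_F^2\le2s^{-2}E\bar U(s\zeta)^2+Cs^2r\le C(n/s^2+r+s^2r).$$
Taking $s^2=\sqrt{n/r}$ proves (11).

For fixed $u$, the three steps bound the error in (10) by $C\eta+C_\eta\,o(1)$. Let $n\to\infty$ and then $\eta\to0$. ∎

## 7. Interpolation

For a square-integrable random vector $\theta$ and a deterministic function $0\le\kappa\le C$, define
$$\mathcal H(\theta,\kappa)=\int E\,e_z(\langle x,\theta\rangle;\kappa)\,d\mu-Eq(\theta)+\tfrac12\int w\kappa\,d\mu,$$
$$D(\theta,\kappa)^2=\frac1n\Big(W_2^2(\theta,\theta_*)+\|\kappa-\kappa_*\|_\mu^2\Big).$$
Put also
$$c_*=\int E_N[u_*T-\ell_z^*(u_*)]\,d\mu-Eq(\theta_*).$$
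The mean-field equations make $\mathcal H$ stationary at $(\theta_*,\kappa_*)$, in the following sense.

**Lemma 6.** $|\mathcal H(\theta,\kappa)-c_*|\le CnD(\theta,\kappa)^2+o(n)$.

*Proof.* Put
$$\Gamma_z(t)=e_z(t;\kappa_*)-\bar ut-\tfrac a2(t-m)^2,\qquad\Gamma(\theta)=\int\Gamma_z(\langle x,\theta\rangle)\,d\mu .$$
By (6), the last two terms of $\Gamma_z$ integrate to $-q(\theta)$. Thus $c_*=\Gamma_*+\frac12\int w\kappa_*d\mu$, where $\Gamma_*=\int E_N\Gamma_z(T)d\mu$. Since $|\Gamma_z''|\le C$, the gradient of $\Gamma$ is $C$-Lipschitz. Moreover,
$$E_N\Gamma_z'(T)=0,\qquad E_N[N\Gamma_z'(T)]=\sigma E_N\Gamma_z''(T)=0.\tag{12}$$

Let $Y$ be a $C$-Lipschitz function of $g$. Each $\Gamma_z$ is a 1-Lipschitz function plus a quadratic, so Lemma 4 gives
$$E\Gamma(Y)=\int E_N\Gamma_z(m_Y+\sigma_YN)\,d\mu+o(n).$$
By Taylor's formula, (12) and (3),
$$|E\Gamma(Y)-\Gamma_*|\le C\|Y-\theta_*\|_2^2+o(n).$$
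Apply this to $Y=\theta_*$ and to $Y=\theta_*+\tau\nabla\Gamma(\theta_*)$. The result is $(\tau-C\tau^2)\|\nabla\Gamma(\theta_*)\|_2^2\le o(n)$. Taking $\tau$ to be a small constant shows that $\|\nabla\Gamma(\theta_*)\|_2^2=o(n)$.

Now couple an arbitrary $\theta$ optimally with $\theta_*$. Taylor's formula gives
$$|E\Gamma(\theta)-\Gamma_*|\le CW_2^2(\theta,\theta_*)+o(n).$$
For the dependence on $\kappa$, write $t=\langle x,\theta\rangle$ and $t_*=\langle x,\theta_*\rangle$. Then
$$e_z(t;\kappa)-e_z(t;\kappa_*)=-\tfrac12(\kappa-\kappa_*)\,u_z(t_*;\kappa_*)^2+O\big((\kappa-\kappa_*)^2+(t-t_*)^2\big).$$
By Lemma 4, $\int|E_gu_z(t_*;\kappa_*)^2-w|\,d\mu=o(n)$. So the first-order term cancels $\frac12\int w(\kappa-\kappa_*)d\mu$ up to $o(n)$. ∎

**The path.** A *perturbation* is a pair $\pi=(G,M)$, where $G$ has $\lambda/2$-Lipschitz gradient, $M$ is symmetric with $\|M\|_{op}\le\varepsilon^2/2$, and
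$$|\pi|^2:=n^{-1}\big(\|\nabla G(\theta_*)\|_2^2+\|M\|_F^2\big)\le1.$$
For $t\in[0,1]$, consider the system with $j$ observations and
$$f=h+tq+G,\qquad\mathcal B=\varepsilon^2I+tB+M .$$
By (F3), $\theta_*$ and all these minimizers have $L^2$ norm at most $C\sqrt n$.

At $t=1-j/n$, denote the value, minimizer and leverage by $v_j^\pi,\theta_j^\pi,\kappa_j^\pi$, and put $D_j^\pi=D(\theta_j^\pi,\kappa_j^\pi)$. We omit $\pi$ when it is zero. Thus
$$\theta_0=\theta_*,\qquad\kappa_0=\kappa_*,\qquad v_n=E\hat V,\qquad D_j\le C.$$
Since $\|\nabla G(\theta_j)\|_2\le C\sqrt n(|\pi|+D_j)$, facts (F2), (F3) and (8) give
$$D_j^\pi\le C(D_j+|\pi|).\tag{13}$$

To pass from $j$ to $j+1$, first add an observation and then decrease $t$ by $1/n$. Lemma 5 handles the first move. By the envelope theorem and Gaussian integration by parts, the $t$-derivative of the value is
$$Eq(\theta)-\tfrac12\operatorname{tr}(BQ)=Eq(\theta)-\tfrac12\int w\kappa\,d\mu .$$
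During the two moves, $\theta$ changes by at most $C$ in $L^2$. By (8), $Q$ changes by at most $C$ in Frobenius norm. So the derivative changes by $O(\sqrt n)$, and
$$v_{j+1}^\pi-v_j^\pi=n^{-1}\mathcal H(\theta_j^\pi,\kappa_j^\pi)+o(1).$$
Summing, and using Lemma 6 and (13), we obtain uniformly in $k\le n$ and $\pi$,
$$
\Big|v_k^\pi-v_0^\pi-\frac knc_*\Big|\le C\sum_{j<k}D_j^2+Cn|\pi|^2+o(n). \tag{14}
$$

**The Gronwall argument.** The error in (14) is quadratic in $\pi$. We now choose a perturbation that detects $D_k$ to first order.

Fix $k$. Let $G_0$ be given by Lemma 2 for $(X,X')=(\theta_*,\theta_k)$, and put
$$M_0=-S^*(\kappa_k-\kappa_*)=-\int(\kappa_k-\kappa_*)\,xx^Td\mu .$$
Then $\|M_0\|_{op}\le C$ and $\|M_0\|_F\le R\sqrt nD_k$. For $\tau$ below a small constant, $\pi_\tau=(\tau G_0,\tau M_0)$ is a perturbation with $|\pi_\tau|\le C\tau D_k$.

For $j\in\{0,k\}$, the $\tau$-derivative of $v_j^{\pi_\tau}$ is $EG_0(\theta)-\frac12\operatorname{tr}(M_0Q)$, evaluated in the perturbed system. By Lemma 2, (F2), (F3) and (8), the perturbation moves $\theta$ and $Q$ by at most $C\tau\sqrt nD_k$. So the derivative is within $C\tau nD_k^2$ of its value at $\tau=0$.

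At $\tau=0$, the derivative for $j=k$ exceeds that for $j=0$ by
$$EG_0(\theta_k)-EG_0(\theta_*)+\tfrac12\|\kappa_k-\kappa_*\|_\mu^2\ge nD_k^2/4 .$$
Consequently,
$$(v_k^{\pi_\tau}-v_0^{\pi_\tau})-(v_k-v_0)\ge(\tau/4-C\tau^2)\,nD_k^2 .$$
Applying (14) to $\pi_\tau$ and to $0$ bounds the left side by $C\sum_{j<k}D_j^2+C\tau^2nD_k^2+o(n)$. With $\tau$ a sufficiently small constant,
$$D_k^2\le\frac Cn\sum_{j<k}D_j^2+o(1).$$
Gronwall's inequality gives $\max_kD_k=o(1)$. Finally, (14) and Lemma 3 give
$$E\hat V=v_0+c_*+o(n)=\mathcal L(\theta_*,u_*)+o(n)=V^*+o(n).$$
This proves (i)⇒(ii). We now return to the normalization of Section 2.

## 8. Completion of Theorem 1, and proof of Theorem 2

**(ii)⇒(iii).** Let $\vartheta=\vartheta_u$ be a mean-field estimator, and put $W=W_2(\hat\theta,\vartheta)$. Take $G$ from Lemma 2 for $(X,X')=(\hat\theta,\vartheta)$, and put $\tau=\lambda/8$. Both vectors are bounded in $L^2$, so $\|\nabla G(0)\|=O(1)$ and $h+\tau G$ is admissible.

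Using $\hat\theta$ as a trial point,
$$E\hat V(h+\tau G)\le E\hat V(h)+\tau EG(\hat\theta).$$
Keeping $u$ fixed and using strong convexity,
$$V^*(h+\tau G)\ge\mathcal D(u)+\tau EG(\vartheta)-\tau^2W^2/\lambda .$$
Applying (ii) to both penalties gives $\tau W^2/4-\tau^2W^2/\lambda\le o(1)$. Hence $W\to0$.

**(iii)⇒(i).** Take $\ell_z(t)=-t$ and $h=\|\cdot\|^2/2$. Then $u=-1$, $\hat\theta=n^{-1}\sum x_i$ and $\vartheta=Ex+\Sigma^{1/2}g/\sqrt n$. Couple these vectors optimally, independently of $x$. Then $E\langle x,\hat\theta-\vartheta\rangle^2\to0$.

We follow Feller's argument, conditionally on $x$; write $E_x$ for this conditional expectation. Put $Y_i=\langle x,x_i\rangle/n$ and $s^2=nE_xY_1^2=x^T\Sigma x/n=O_P(1)$. Comparing the squared moduli of the two characteristic functions at $1$ gives
$$\big(E_x\cos(Y_1-Y_2)\big)^n=e^{-s^2}+o_P(1).$$
Since $nE_x(Y_1-Y_2)^2/2\le s^2$, this implies $nE_x[1-\cos(Y_1-Y_2)]=s^2+o_P(1)$. Therefore
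$$nE_x\phi(Y_1-Y_2)=o_P(1),\qquad \phi(t):=t^2/2-1+\cos t.$$
The function $\phi$ vanishes at $0$ and is strictly increasing in $|t|$. Also $P(|Y_2|\le t\mid x)\to1$ in probability. It follows that $nP(|Y_1|>2t\mid x)\to0$ in probability for every $t>0$, which gives (L). ∎

**Proof of Theorem 2.** The test risk is a 1-Lipschitz function of $\theta$. By (iii), we may replace $\hat\theta$ by $\vartheta$. By Lemma 1 and the Poincaré inequality, the test risk of $\vartheta$ has variance $O(1/n)$.

To compute its mean, truncate $x$ as in Section 4, at cost $O(\rho)$. Then apply Lemma 4 to $Y=\sqrt n\,\vartheta$, and let $R\to\infty$. This proves the first formula.

For $|t|\le1/2$, we have $\hat V((1+t)h)\le\hat V(h)+th(\hat\theta)$. By (2), $\mathcal L+tEh$ equals $(1+t)\mathcal L-t\mathcal I_u$ up to a constant. Since $\mathcal L$ is strongly convex and $\mathcal I_u$ is Lipschitz,
$$V^*((1+t)h)\ge\mathcal D(u)+tEh(\vartheta)-Ct^2 .$$
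By (ii), $t\,(Eh(\vartheta)-h(\hat\theta))\le Ct^2+o_P(1)$. Taking small $t$ of both signs proves the second formula. ∎

## 9. Proofs of the remaining results

**Proof of Theorem 3.** Taking $M=I$ in (QF) gives uniform integrability of $\|x\|^2/n$.

To prove (L), fix $t$ and $R$. Split the sample into a bounded number of blocks, each of size at most $t^2n/(2R^2)$. If $M$ projects onto the span of one block, (QF) gives $x^TMx\le t^2n/(2R^2)+o_P(n)$. So with probability tending to one, no $x_i$ with $\|x_i\|\le R\sqrt n$ has $|\langle x,x_i\rangle|>tn$. By Chebyshev's inequality, the remaining $x_i$ contribute probability at most $\rho^2/t^2$, with $\rho$ as in Section 4. Let $R\to\infty$.

Let $\bar{\mathcal L}$ be the modified functional. Lemma 1 holds for it with the same proof, taking $s$ constant. For any $u\in\mathcal U$, let $\vartheta$ minimize either $\mathcal L(\cdot,u)$ or $\bar{\mathcal L}(\cdot,u)$. By Lemma 1 and the Poincaré inequality, $\|\operatorname{Cov}\vartheta\|_{op}\le1/(\lambda^2n)$. Hence (QF) gives
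$$E(\sigma_\vartheta-\bar\sigma_\vartheta)^2\le E|\sigma_\vartheta^2-\bar\sigma_\vartheta^2|=o(1).$$
By duality, (QF) also shows that $B_u-E[u^2]\Sigma$ has nuclear norm $o(n)$. With (F2), we conclude that $\mathcal L-\bar{\mathcal L}=o(1)$ at both minimizers, uniformly in $u$. So the two minimum values differ by $o(1)$. By strong convexity, so do the minimizers in $L^2$. ∎

**Proof of Theorem 4.** After translation, which preserves the moment assumptions, we may assume $h\ge h(0)=0$. Here $\ell_z^*(u)=u^2/2+uy$. Restricting to $|u|\le\beta$ gives the Huber loss
$$\ell_z^\beta(t)=\ell_z(t)-\tfrac12(|y-t|-\beta)_+^2.$$
For fixed $\beta$, Theorems 1–3 apply to it after rescaling and subtracting $\ell_z^\beta(0)$. Mark the corresponding objects with a subscript $\beta$. We show that both truncation errors are $O(\beta^{2-p})$, uniformly in $n$.

*Empirical problem.* Adding an observation cannot increase its own loss. So the $i$th residual of $\hat\theta_\beta$ is bounded in absolute value by the leave-one-out residual. The latter has bounded $p$th moment, by (M) and the bound $\lambda\|\hat\theta_\beta^{(i)}\|^2\le n^{-1}\sum_{j\ne i}y_j^2$. Evaluating the squared-loss objective at $\hat\theta_\beta$ and using strong convexity gives
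$$E|\hat V-\hat V_\beta|+E\|\hat\theta-\hat\theta_\beta\|^2\le C\beta^{2-p}.\tag{15}$$

*Mean-field problem.* Clearly $V^*\ge V_\beta^*\ge\mathcal D(0)=0$. Given $u\in\mathcal U$, let $u'$ be $u$ clipped to $[-\beta,\beta]$. Since $B_u\succeq B_{u'}$, the Gaussian vector for $u$ can be realized as the one for $u'$ plus independent noise. Lemma 1(b) then gives, for every $\vartheta$,
$$\mathcal D(u)\le\mathcal L(\vartheta,u')+\tfrac12E\big(|m_\vartheta+\sigma_\vartheta N-y|-\beta\big)_+^2 .$$

Fix a constant $r_0>0$ with $\lambda r_0^2\ge Ey^2$. Let $\vartheta$ minimize $\mathcal L(\cdot,u')$ over $\|\vartheta\|_2\le r_0$. By (M) and Minkowski's inequality, the last term above is at most $C\beta^{2-p}$. If $\vartheta$ is interior, then $\mathcal L(\vartheta,u')=\mathcal D(u')\le V_\beta^*$. Otherwise strong convexity gives
$$\mathcal L(\vartheta,u')\le\mathcal L(0,u')-\lambda r_0^2/2\le\tfrac12(Ey^2-\lambda r_0^2)\le V_\beta^*.$$
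Thus $0\le V^*-V_\beta^*\le C\beta^{2-p}$, and $E|\hat V-V^*|\to0$.

*The estimator.* A mean-field estimator satisfies
$$\tfrac\lambda2\|\vartheta_u\|_2^2\le\mathcal L(0,u)-\mathcal D(u)\le\tfrac12Ey^2+o(1),$$
and $\lambda\|\hat\theta\|_2^2\le Ey^2$. So the proof of (ii)⇒(iii) applies and gives $W_2(\hat\theta,\vartheta)\to0$.

The function $\sqrt{\mathcal R}$ is 1-Lipschitz. Its variance at $\hat\theta_\beta$ tends to zero, by Theorem 1 and Lemma 1. By (15), the same holds at $\hat\theta$. Together with the coupling, this proves the formula for $\mathcal R(\hat\theta)$.

*The case (QF).* The truncation bound also holds for $\bar{\mathcal L}$, with the same proof. So by Theorem 3, $V^*=\sup_u\min_\vartheta\bar{\mathcal L}+o(1)$. Put
$$\omega=n^{-1/2}E\langle\Sigma^{1/2}g,\vartheta\rangle,\qquad \chi=m_\vartheta+\bar\sigma_\vartheta N-y.$$
Then $\|\chi\|_2^2=E\mathcal R(\vartheta)$, and
$$\bar{\mathcal L}(\vartheta,u)=Eh(\vartheta)+E[u\chi]-\tfrac12\|u\|_2^2-\omega\|u\|_2 .$$
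Cauchy–Schwarz gives $\bar{\mathcal L}\le\mathcal J$. Clipped nonnegative multiples of $\chi$ show that $\sup_u\bar{\mathcal L}=\mathcal J$.

If $\omega<0$, replacing $\vartheta$ by its mean does not increase $\bar{\mathcal L}$ for any $u$. So we may restrict to the closed convex set $\{\omega\ge0\}$. There $\bar{\mathcal L}$ is concave in $u$, and is convex, lower semicontinuous and coercive in $\vartheta$. The minimax theorem gives $V^*=\min\mathcal J+o(1)$.

Finally, $\mathcal J$ is $\lambda$-strongly convex and its minimizer is bounded in $L^2$. The proof of (ii)⇒(iii) therefore applies to that minimizer too. ∎

**Proof of Corollary 5.** Stack $k=\lceil n/d\rceil$ independent copies of $x$. The resulting vector has dimension between $n$ and $(1+\gamma)n$. It satisfies (M), with a larger constant, by the Marcinkiewicz–Zygmund inequality. Apply Theorem 1(iii) to its sample mean, as in Section 8. Since $W_2^2$ is additive over product measures,
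$$k\,W_2^2\Big(n^{-1/2}\sum_i x_i,\ \mathcal N(0,\Sigma)\Big)=o(n).\qquad∎$$
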